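\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{euscript}
\usepackage{mathrsfs}

\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\D}{d}
\DeclareMathOperator{\dzii}{{\mathsf{Chi}}}
\DeclareMathOperator{\paa}{{\mathsf{par}}}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\tbb}{\mathbb T}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\dz}[1]{{\EuScript D}(#1)}
\newcommand*{\dzi}[1]{\dzii(#1)}
\newcommand*{\pa}[1]{\paa(#1)}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\Le}{\leqslant}
\newcommand*{\lambdab}{{\boldsymbol\lambda}}
\newcommand*{\slam}{S_{\boldsymbol \lambda}}
\newcommand*{\tcal}{{\mathscr T}}

\begin{document}
\title[Subnormal weighted shifts via nested intervals]
{Subnormality of weighted shifts on directed trees via nested intervals}
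\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel proved that a weighted shift on a directed tree is subnormal if it admits a consistent system of probability measures and its basis vectors are $C^\infty$-vectors. A short proof of this theorem is given. The consistency condition is read as additivity of the lengths of nested intervals, and a normal extension is written down directly as a multiplication operator. No approximation, moment theory or quasinormal extension is needed. The tree and the weights are arbitrary, and the shift is only required to be densely defined.
\end{abstract}
\maketitle

\section{Introduction}
Weighted shifts on directed trees were introduced by Jab{\l}o\'nski, Jung and Stochel in \cite{jjs}. A bounded shift $\slam$ of this kind is subnormal exactly when $\{\|\slam^n e_u\|^2\}_{n=0}^\infty$ is a Stieltjes moment sequence for each basis vector $e_u$ (cf.\ \cite[Theorem 6.1.3]{jjs}, which rests on Lambert's theorem \cite{lam1}). For unbounded shifts this condition does not even guarantee hyponormality (cf.\ \cite{jjs2}). A substitute was found by Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel. Their main result, \cite[Theorem 5.1.1]{bjjsA}, says that $\slam$ is subnormal if every $e_u$ is a $C^\infty$-vector of $\slam$ and the vertices carry probability measures satisfying the consistency condition \eqref{cc} below.

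We know of two earlier proofs. The original one truncates the measures, applies the bounded theorem to the resulting shifts, and passes to the limit with the help of a characterization of subnormality due to Cicho\'n, Stochel and Szafraniec \cite[Theorem 21]{css}. The second goes through the theory of (weighted) composition operators built in \cite{bjjsS,bjjsW} on an idea of Lambert \cite{lam2}. It shows that, for countably infinite trees, it is enough for $\slam$ to be densely defined (see \cite[Theorem 3.2]{bdjs}; see also \cite[Theorem 47]{bjjsS}). There one extends $\slam$ to a quasinormal operator in an $L^2$-space over $V\times\rbb_+$, where $V$ is the set of vertices, and then invokes the subnormality of unbounded quasinormal operators (cf.\ \cite{bro} and \cite[Theorem 2]{stsz}). This is the more direct of the two routes. It can be shortened by restricting attention to trees, but one must still find the polar decomposition of an intermediate unbounded operator, check that its factors commute, and extend that operator once more.

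In this paper the normal extension is obtained in one step (see Theorem \ref{main}). The idea is as follows. Suppose that the weights $\lambda_v$ are nonzero, and choose monomials $p_v$ in a complex variable $z$ so that $zp_u=\lambda_vp_v$ whenever $v$ is a child of $u$. If each set $A_u$ is the disjoint union of the sets $A_v$ attached to the children of $u$, then multiplication by $z$ acts on the functions $p_v\chi_{A_v}$ just as $\slam$ acts on the vectors $e_v$. We take for $A_v$ an interval depending on $|z|$. Its length is dictated by the requirement that $p_v\chi_{A_v}$ have the right norm, and the consistency condition says precisely that these lengths add up. Besides the theorems of Radon--Nikodym and Fubini--Tonelli, the proof uses only the normality of multiplication operators and of their orthogonal sums.

The ingredients have precedents. Representing basis vectors by monomials is the Berger--Gellar--Wallen model of a classical subnormal weighted shift (see \cite{gw,con}). The radial variable $|z|^2$ corresponds to the extra coordinate in \cite{lam2,bjjsS,bjjsW}. Subdividing intervals along a tree is familiar from the Haar system and from the branching systems of Gon\c{c}alves and Royer \cite{gr}, and it is a concrete form of the correspondence between flows on a tree and measures on its boundary (cf.\ \cite{lp}). What appears to be new is their combination into a model for shifts with a consistent system of measures. We note that normal extensions can only rarely be found among weighted shifts on directed trees themselves (cf.\ \cite{jjs3}).

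\section{Preliminaries}
\subsection{Notation and terminology}
We put $\rbb_+=[0,\infty)$ and $\tbb=\{w\in\cbb\colon |w|=1\}$. The symbols $\chi_A$, $\delta_a$ and $\bigsqcup$ denote the characteristic function of a set $A$, the unit point mass at $a$ and disjoint union. Countable sets may be finite. Empty sums are $0$, and in measure-theoretic formulas $\frac10=\infty$ and $0\cdot\infty=0$.

The domain of an operator $S$ is written $\dz{S}$. A densely defined operator $S$ in a complex Hilbert space $\hh$ is {\em subnormal} if $JS\subseteq NJ$ for some linear isometry $J$ from $\hh$ into a Hilbert space $\kk$ and some normal (in particular closed) operator $N$ in $\kk$. We use two textbook facts (see e.g., \cite{weid}). Multiplication by a measurable complex function, on its maximal domain in the $L^2$-space of a $\sigma$-finite measure, is normal. The orthogonal sum of any family of normal operators is normal.

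\subsection{Directed trees}\label{trees}
A {\em directed tree} $\tcal=(V,E)$ is a connected directed graph without circuits in which each vertex $v$ has at most one {\em parent}, i.e., a vertex $\pa v$ with $(\pa v,v)\in E$. Let $V^\circ$ be the set of vertices that have a parent, and let $\dzi u=\{v\in V^\circ\colon \pa v=u\}$ be the set of {\em children} of $u$.

Since no vertex has two parents, any unoriented cycle would be a circuit. Thus, ignoring orientation, any two vertices are joined by exactly one simple path. For the same reason this path first goes up (from child to parent) and then goes down, where either part may be empty. Following such paths from a fixed vertex $o$, we see that a recursion
\begin{align}\label{rec}
x_o=1,\qquad x_v=x_{\pa v}\,g_v,\quad v\in V^\circ,
\end{align}
with given elements $g_v$ of a group, has exactly one solution $\{x_v\}_{v\in V}$. This applies whether or not $\tcal$ has a root.

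\begin{lem}\label{nested}
Let $\tcal$ be a directed tree with $V$ countable, and let $\ell_v\colon(0,\infty)\to\rbb_+$, $v\in V$, be Borel functions such that $\ell_u=\sum_{v\in\dzi u}\ell_v$ for all $u\in V$. Then there are Borel sets $A_v\subseteq(0,\infty)\times\rbb$, $v\in V$, such that the section of $A_v$ over each $s>0$ is an interval of length $\ell_v(s)$, and
\begin{align}\label{part}
A_u=\bigsqcup_{v\in\dzi u}A_v,\quad u\in V.
\end{align}
\end{lem}
\begin{proof}
Enumerate $V$, and write $v'\prec v$ if $v'$ is listed before $v$. Using \eqref{rec} in the additive group of real Borel functions on $(0,\infty)$, choose $\{a_v\}_{v\in V}$ so that
\begin{align*}
a_v=a_u+\sum_{v'\in\dzi u,\;v'\prec v}\ell_{v'},\quad u\in V,\ v\in\dzi u.
\end{align*}
Put $A_v=\{(s,t)\colon a_v(s)\Le t<a_v(s)+\ell_v(s)\}$. For fixed $s$, the half-open intervals belonging to the children of $u$ are laid end to end starting from $a_u(s)$, and their total length is $\ell_u(s)$. This gives \eqref{part}.
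\end{proof}

\subsection{Weighted shifts on directed trees}
Let $\{e_v\}_{v\in V}$ be the standard orthonormal basis of $\ell^2(V)$. The {\em weighted shift} $\slam$ on $\tcal$ with weights $\lambdab=\{\lambda_v\}_{v\in V^\circ}\subseteq\cbb$ acts by
\begin{align*}
\slam g=\sum_{v\in V^\circ}\lambda_v\,g(\pa v)\,e_v.
\end{align*}
Its domain consists of all $g\in\ell^2(V)$ for which these coefficients are square summable. If $\slam$ is densely defined, then for each $u\in V$ some $g\in\dz{\slam}$ has $g(u)\neq0$, and so
\begin{align}\label{sq}
\sum_{v\in\dzi u}|\lambda_v|^2<\infty,\quad u\in V.
\end{align}

\begin{lem}\label{embed}
Let $\slam$ be densely defined. Suppose that a normal operator $N$ and an orthonormal system $\{f_v\}_{v\in V}\subseteq\dz N$ satisfy
\begin{align}\label{shift}
Nf_u=\sum_{v\in\dzi u}\lambda_vf_v,\quad u\in V.
\end{align}
Then $\slam$ is subnormal.
\end{lem}
\begin{proof}
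Let $J$ be the isometry with $Je_v=f_v$ for $v\in V$, and take $g\in\dz{\slam}$. Then $Jg=\sum_{u}g(u)f_u$. Grouping the terms of the orthogonal series $J\slam g=\sum_{v\in V^\circ}\lambda_vg(\pa v)f_v$ by parents, we get $J\slam g=\sum_ug(u)Nf_u$. As $N$ is closed, $Jg\in\dz N$ and $NJg=J\slam g$.
\end{proof}

\section{Towards a Normal Extension}
\subsection{Consistent systems of measures}
Following \cite{bjjsA}, a system $\{\mu_v\}_{v\in V}$ of Borel probability measures on $\rbb_+$ is called {\em consistent} with $\lambdab$ if there are numbers $\varepsilon_u\in\rbb_+$, $u\in V$, such that for all Borel sets $\sigma\subseteq\rbb_+$,
\begin{align}\label{cc}
\mu_u(\sigma)=\sum_{v\in\dzi u}|\lambda_v|^2\int_\sigma\frac1s\D\mu_v(s)+\varepsilon_u\delta_0(\sigma),\quad u\in V.
\end{align}
For $\sigma=\{0\}$, finiteness of the left-hand side forces
\begin{align}\label{atom}
\lambda_v\,\mu_v(\{0\})=0,\quad v\in V^\circ.
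\end{align}

\subsection{Nonzero weights}
The next lemma contains the construction described in the Introduction.

\begin{lem}\label{model}
Let $\tcal$ be a directed tree, let $\lambdab$ be a system of nonzero weights satisfying \eqref{sq}, and let $\{\mu_v\}_{v\in V}$ be consistent with $\lambdab$. Then there are a normal operator $M$ and pairwise orthogonal vectors $\varphi_v\in\dz M$, $v\in V$, such that
\begin{align}\label{phi}
\|\varphi_u\|^2=\mu_u((0,\infty))\quad\text{and}\quad M\varphi_u=\sum_{v\in\dzi u}\lambda_v\varphi_v,\quad u\in V.
\end{align}
\end{lem}
\begin{proof}
{\sc Step 1.} {\em The lengths.} By \eqref{sq} each set $\dzi u$ is countable, and hence so is $V$, because $\tcal$ is connected. Let $\rho$ be the restriction to $(0,\infty)$ of $\sum_v\alpha_v\mu_v$, where the $\alpha_v$ are positive numbers with sum $1$. Let $h_v\colon(0,\infty)\to\rbb_+$ be a Borel density of $\mu_v|_{(0,\infty)}$ with respect to $\rho$. By \eqref{cc},
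\begin{align}\label{dens}
h_u(s)=\frac1s\sum_{v\in\dzi u}|\lambda_v|^2h_v(s),\quad u\in V,
\end{align}
for all $s$ outside a Borel $\rho$-null set. We redefine every $h_v$ to be $0$ on that set, so that \eqref{dens} holds for all $s>0$.

Using \eqref{rec} in the groups $\zbb$ and $\cbb\setminus\{0\}$, choose integers $n_v$ and nonzero complex numbers $c_v$ such that
\begin{align}\label{mono}
n_v=n_u+1\quad\text{and}\quad\lambda_vc_v=c_u,\quad u\in V,\ v\in\dzi u.
\end{align}
Put $\ell_v(s)=|c_v|^{-2}s^{-n_v}h_v(s)$. Dividing \eqref{dens} by $|c_u|^2s^{n_u}$ gives $\ell_u=\sum_{v\in\dzi u}\ell_v$. Let $\{A_v\}_{v\in V}$ be the sets provided by Lemma \ref{nested}.

{\sc Step 2.} {\em The functions.} Equip $(0,\infty)\times\rbb\times\tbb$ with the product $m$ of $\rho$, Lebesgue measure and normalized arc length. Let $M$ be the normal operator in $L^2(m)$ of multiplication by the function $z(s,t,w)=\sqrt s\,w$, and set
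\begin{align*}
\varphi_v(s,t,w)=c_v\,(\sqrt s\,w)^{n_v}\,\chi_{A_v}(s,t),\quad v\in V.
\end{align*}
Integrating first in $t$ and $w$, we obtain
\begin{align*}
\|\varphi_v\|^2=\int|c_v|^2s^{n_v}\ell_v(s)\D\rho(s)=\int h_v\D\rho=\mu_v((0,\infty)).
\end{align*}

Let $u\neq v$. If $n_u\neq n_v$, then integration in $w$ shows that $\varphi_u\perp\varphi_v$. If $n_u=n_v$, then the path from $u$ to $v$ makes equally many steps up and down, so it passes through two distinct children of its top vertex. By \eqref{part}, the sets attached to these two children are disjoint and contain $A_u$ and $A_v$, respectively. Hence $\varphi_u\perp\varphi_v$ again.

Finally, \eqref{part} and \eqref{mono} yield the pointwise identity
\begin{align*}
z\varphi_u=c_uz^{n_u+1}\sum_{v\in\dzi u}\chi_{A_v}=\sum_{v\in\dzi u}\lambda_v\varphi_v,\quad u\in V.
\end{align*}
The last series has orthogonal terms and $\|\varphi_v\|\Le1$, so by \eqref{sq} it also converges in $L^2(m)$. Thus $\varphi_u\in\dz M$ and \eqref{phi} holds.
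\end{proof}

\section{The Criterion for Subnormality}
\subsection{Arbitrary weights}
It remains to allow zero weights and to restore the masses at the origin.

\begin{thm}\label{main}
Let $\slam$ be a densely defined weighted shift on a directed tree $\tcal$ with weights $\lambdab=\{\lambda_v\}_{v\in V^\circ}$. If some system $\{\mu_v\}_{v\in V}$ of Borel probability measures on $\rbb_+$ is consistent with $\lambdab$, then $\slam$ is subnormal.
\end{thm}
\begin{proof}
Delete all edges $(\pa v,v)$ with $\lambda_v=0$. The connected components of the remaining graph are directed trees with nonzero weights. Each of them inherits \eqref{sq} and \eqref{cc}, since only zero terms are dropped. Apply Lemma \ref{model} to every component and take the orthogonal sum. This gives a normal operator $M$ in a Hilbert space $\kk$ and pairwise orthogonal vectors $\varphi_v\in\dz M$, $v\in V$, which satisfy \eqref{phi} on the whole of $\tcal$. In $\kk\oplus\ell^2(V)$, put
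\begin{align*}
N=M\oplus0\quad\text{and}\quad f_v=\varphi_v\oplus\sqrt{\mu_v(\{0\})}\,e_v,\quad v\in V.
\end{align*}
Then $N$ is normal and $\{f_v\}_{v\in V}\subseteq\dz N$ is orthonormal. By \eqref{atom}, $\lambda_vf_v=\lambda_v\varphi_v\oplus0$ for $v\in V^\circ$, so \eqref{phi} implies \eqref{shift}. Lemma \ref{embed} now shows that $\slam$ is subnormal.
\end{proof}

\begin{rem}
In \cite[Theorem 5.1.1]{bjjsA} it is assumed that $e_u\in\bigcap_{n=0}^\infty\dz{\slam^n}$ for all $u\in V$. This makes $\slam$ densely defined, so that theorem is contained in Theorem \ref{main}, and so is \cite[Theorem 3.2(i)]{bdjs}. The tree may be rooted or rootless, may have leaves, and may be of any cardinality.
\end{rem}

\subsection{Two special cases}
We close by identifying the model of Lemma \ref{model} in two familiar situations. In both, the recursions start at the root.

\begin{rem}
For a unilateral weighted shift with nonzero weights $\lambda_1,\lambda_2,\ldots$, all the sets $A_v$ coincide with one set $A$, and $\varphi_n=z^n\chi_A/(\lambda_1\cdots\lambda_n)$. Integrating out the variable $t$ gives the Berger--Gellar--Wallen model, apart from a possible atom at the origin.

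For the rooted binary tree with all weights equal to $2^{-1/2}$, the measures $\mu_v=\delta_1$ are consistent. The vectors $\varphi_v$ of the $n$th generation are then the functions $2^{n/2}w^n\chi_I(t)$, where $I$ runs over the dyadic subintervals of $[0,1)$ of length $2^{-n}$, and $M$ is multiplication by $w$.
\end{rem}

\end{document}
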